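\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\hs}{\mathcal H}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Equipartition of Positive Operators]{Equipartition of Positive Operators and Decomposition of Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{positive operators, equipartition, quantum channels, Kraus rank, Audenaert--Ruskai conjecture}
\subjclass[2020]{Primary 15B48, 81P47; Secondary 47A12, 52A35}

\begin{abstract}
Writing a quantum channel as an average of channels with few Kraus operators amounts to splitting a positive operator into positive summands of small rank on which a linear map takes a common value. We determine exactly how many linear conditions can be imposed in this way when the number of summands is large. Let $\Psi$ be a linear map from the self-adjoint operators on a complex Hilbert space into $\R^m$. If $m\le d^2+2d-1$ and $n\ge 200(m+1)^3d^2$, then every positive operator of rank at most $nd$ is a sum of $n$ positive operators of rank at most $d$ with the same image under $\Psi$. For $m=d^2+2d$ this fails for every $n\ge2$. There is a parallel result for real spaces.

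It follows that the Audenaert--Ruskai conjecture holds, in its strong form, for all channels from $M_d$ to $M_n$ with $n\ge400d^8$. This extends the case $d=1$, due to Horn, and, for large $n$, the case $d=2$, due to Kumar and Wolf. For each $d\ge3$ finitely many values of $n$ remain, and we do not settle these.
\end{abstract}
\maketitle

\section*{Introduction}

Decompositions of a positive operator into rank-one operators of prescribed norms are governed by majorization \cite{Horn}, \cite{KL}. Much less is known when the summands have higher rank and the prescribed quantity is itself a matrix. This question comes from quantum information theory \cite{Rus}, \cite{KW}, but it can be posed and treated entirely within operator theory.

All Hilbert spaces below are finite dimensional, with real or complex scalars. We write $\nu(r)$ for the real dimension of the space of self-adjoint operators on an $r$-dimensional space, so $\nu(r)=r^2$ in the complex case and $\nu(r)=r(r+1)/2$ in the real case. The projection onto a subspace $W$ is $P_W$, and the projection onto the span of a unit vector $y$ is $y\otimes y$.

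Let $\Psi$ be a linear map from the self-adjoint operators on $\hs$ into $\R^m$, $m\geq1$. A \emph{rank-$d$ equipartition of length $k$} of a positive operator $B$ is a decomposition
\begin{equation}\label{equi}
B=B_1+\cdots+B_k,\qquad B_j\ge0,\quad \rank B_j\le d,\quad \Psi(B_j)=\tfrac1k\Psi(B).
\end{equation}

A \emph{channel} is a completely positive trace-preserving map $\Phi:M_d\to M_n$. Its \emph{Kraus rank} is the least number of terms in a representation $\Phi(\rho)=\sum_aK_a\rho K_a^*$. Apply the adjoint of $\Phi$ to the matrix units of $M_n$ to obtain the block matrix $A=[\Phi^*(E_{ij})]_{i,j=1}^n$. By Choi's theorem \cite{Choi}, $\Phi\mapsto A$ is an affine bijection from the channels onto the positive block matrices with $\sum_iA_{ii}=I$, and $\rank A$ is the Kraus rank of $\Phi$. The channels of Kraus rank at most $d$ form the closure of the set of extreme channels \cite{Rus}.

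In 2007, Audenaert and Ruskai \cite[Section 2]{Rus} conjectured that \emph{every channel from $M_d$ to $M_n$ is the average of $n$ channels of Kraus rank at most $d$}. Equivalently, $A$ has a rank-$d$ equipartition of length $n$ for the map $\Psi(A)=\sum_iA_{ii}$. This is the strong form of the conjecture; the weak form allows unequal weights. Fewer than $n$ terms cannot suffice when $A$ is invertible. The case $d=1$ follows from Horn's theorem, and is the equal-norm case of \cite[Theorem 2]{KL}. The case $n=2$ is in \cite{RSW} and \cite{Rus}.

Recently Kumar and Wolf \cite{KW} proved the strong form for $d=2$, for classical-quantum and quantum-classical channels, and on a set of channels with nonempty interior. They also proved the weak form for $d=n=3$. To our knowledge, the strong form was not known for any pair with $d\ge3$ and $n\ge3$. Kumar and Wolf pose the general equipartition problem as well. Their Theorem 1 gives a rank-$d$ equipartition of length $n$ of any positive operator of rank at most $nd$, even for nonlinear continuous $\Psi$, provided that
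\begin{equation}\label{kw}
n \text{ is prime},\qquad m\le \frac{2(n^{a+1}-1)}{n-1},
\end{equation}
where $n^a$ is the largest power of $n$ dividing $d$. For $n>d$ this allows two conditions, whereas the conjecture requires $d^2$.

In Section \ref{one} we construct equipartitions whose length is at least twice the rank of $B$. The construction resembles that of Kornelson and Larson \cite{KL}: an intermediate value argument lowers the rank while keeping the prescribed quantity, and preliminary subtractions bring the operator to a position where that argument applies.

In Section \ref{two} the rank of $B$ may be as large as $nd$, so that no rank can be wasted. We prove that an equipartition of length $n$ exists whenever $m\le\nu(d+1)-2$ and $n$ exceeds an explicit polynomial in $m$ and $d$. The bound on $m$ is sharp. As in the second part of \cite{KL}, the identity is cut into blocks to which the first section applies, and a fractional residual is passed from each block to the next. The blocks are set aside before the residual is known, as in the absorbing method of combinatorics \cite{RRS}. The result proves the Audenaert--Ruskai conjecture for $n\ge400d^8$. It does not prove the whole conjecture; in particular, it says nothing about $n=d$.

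\section{Small Rank}\label{one}

Part (i) of the first lemma is the standard dimension count for extreme points; compare \cite{Choi}, \cite{Bar}, \cite{Pat}. Part (ii) is a variant of the connectedness of the one-skeleton of a convex body \cite{LR}. It is analogous to the arc of unit vectors used in \cite[Lemma 1]{KL}.

\begin{lemma}\label{skeleton}
Let $\Psi$ be a linear map from the self-adjoint operators on $\hs$ into $\R^\ell$, let $0\le X_0\le I$, and put
$$K=\{X:0\le X\le I,\ \Psi(X)=\Psi(X_0)\},\qquad K_d=\{X\in K:\rank(X-X^2)\le d\}.$$
\begin{enumerate}
\item[(i)] If $\ell\le\nu(d+1)-1$, then $K_d$ is nonempty.
\item[(ii)] If $\ell\le\nu(d+1)-2$, then $K_d$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $K$ is compact and convex, and $K_d$ is closed. The number $q=\rank(X-X^2)$ counts the eigenvalues of $X$ in $(0,1)$. The self-adjoint operators $D$ which are supported on the corresponding spectral subspace and satisfy $\Psi(D)=0$ form a space of dimension at least $\nu(q)-\ell$. For each of them, $X\pm\epsilon D\in K$ when $\epsilon$ is small. Hence a face of $K$ which contains a point outside $K_d$ has dimension at least $\nu(d+1)-\ell$. Under the hypothesis of (i), all extreme points therefore lie in $K_d$, so every nonempty face meets $K_d$.

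For (ii), we show by induction on $\dim F$ that $F\cap K_d$ is connected for every nonempty face $F$ of $K$. If $\dim F\le1$, then $F\subset K_d$ by the previous paragraph. If $X$ is in the relative interior of $F$, then every $X'\in F$ satisfies $\ker X\subset\ker X'$ and $\ker(I-X)\subset\ker(I-X')$. So $F\subset K_d$ also when such an $X$ lies in $K_d$. We may thus assume that $\dim F\ge2$ and that $F\cap K_d$ lies in the relative boundary of $F$.

Suppose $F\cap K_d$ is the union of disjoint nonempty closed sets $A_1$ and $A_2$. For a unit vector $\varphi$ parallel to $F$, in the trace inner product, let $F_\varphi$ be the proper face of $F$ on which $\langle\,\cdot\,,\varphi\rangle$ is largest. By induction $F_\varphi\cap K_d$ is connected, and it is nonempty, so it meets exactly one of $A_1,A_2$. The two sets $\{\varphi:F_\varphi\cap A_i\ne\emptyset\}$ are closed by compactness. They are nonempty because every relative boundary point belongs to some $F_\varphi$. They therefore disconnect a sphere of dimension at least one, which is impossible.
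\end{proof}

\begin{remark}\label{reduce}
Suppose that $\Psi$ has $m\le\nu(d+1)-2$ components, that $0\le X_0\le I$, and that $\tr X_0\le z$ for a positive integer $z$. Apply part (i), on the space $\ran X_0$, to the map $(\Psi,\tr)$. This gives an operator $0\le X\le I$ with $\ran X\subset\ran X_0$, with the same trace and the same value of $\Psi$ as $X_0$, and with at most $d$ eigenvalues in $(0,1)$. Either $X$ is a projection, or at most $z-1$ of its eigenvalues equal $1$. In both cases
$$\rank X\le z+d-1 .$$
\end{remark}

The next lemma is a version for ranks of the two-point case of a theorem of Dobbins \cite{Dob} on faces of polytopes.

\begin{lemma}\label{half}
Let $m\le\nu(d+1)-2$. A positive operator $B$ of rank $r$ is the sum of two positive operators $B'$ and $B''$ of rank at most $\lfloor(r+d)/2\rfloor$ with $\Psi(B')=\Psi(B'')$.
\end{lemma}

\begin{proof}
Replacing $\hs$ by $\ran B$ and $\Psi$ by $X\mapsto\Psi(B^{1/2}XB^{1/2})$, we may assume $B=I$. Take $X_0=\frac12I$ in Lemma \ref{skeleton}. For $X\in K_d$,
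$$\rank X+\rank(I-X)=r+\rank(X-X^2)\le r+d.$$
Put $p=\lfloor(r+d)/2\rfloor$. The closed sets $\{X\in K_d:\rank X\le p\}$ and $\{X\in K_d:\rank(I-X)\le p\}$ then cover $K_d$. The map $X\mapsto I-X$ interchanges them, so neither is empty. Since $K_d$ is connected, they have a common point $X$. Take $B'=X$ and $B''=I-X$.
\end{proof}

\begin{theorem}\label{small}
Let $m\le\nu(d+1)-2$, and let $B$ be a positive operator of rank at most $r$, where $r\geq1$. Then $B$ has a rank-$d$ equipartition of every length $k\ge2r$.
\end{theorem}

\begin{proof}
\emph{Case 1:} $k$ is a power of $2$. Here we need only $k>r-d$. Each use of Lemma \ref{half} replaces a rank bound $d+e$ by $d+\lfloor e/2\rfloor$. After $\log_2k$ rounds we have $k$ summands with the same value of $\Psi$, each of rank at most $d+\lfloor(r-d)/k\rfloor\le d$.

\emph{Case 2:} $k$ is not a power of $2$. Let $k'$ be the largest power of $2$ below $k$, so that $k'>r$. We subtract terms until $k'$ remain to be found. Suppose $j>k'$, and suppose $R$ is a positive operator of rank at most $r$ with $\Psi(R)=\frac jk\Psi(B)$. Initially $j=k$ and $R=B$. On $\ran R$, the operator $\frac1jI$ has trace less than $1$. Apply Remark \ref{reduce} to it, with $z=1$ and the map $X\mapsto\Psi(R^{1/2}XR^{1/2})$. The resulting $X$ gives an operator $B_j=R^{1/2}XR^{1/2}$ with
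$$0\le B_j\le R,\qquad \rank B_j\le d,\qquad \Psi(B_j)=\tfrac1k\Psi(B).$$
Replace $R$ by $R-B_j$, which again has rank at most $r$, and replace $j$ by $j-1$. When $j=k'$, apply Case 1 to $R$.
\end{proof}

One more linear condition is too many, however long the decomposition is.

\begin{example}\label{sharp}
Let $B=I$ on a space of dimension $d+1$. Let $D=\operatorname{diag}(1,-\alpha,0,\dots,0)$ with $\alpha>0$ irrational, and let $\Psi$ be a linear map onto $\R^{\nu(d+1)-1}$ whose kernel is spanned by $D$. In an equipartition (\ref{equi}) we would have $B_j=\frac1k(I+t_jD)$ with $\sum_jt_j=0$. Since $B_j$ is singular, each $t_j$ equals $-1$ or $1/\alpha$. No nonempty sum of such numbers vanishes. Hence $B$ has no rank-$d$ equipartition of any length.
\end{example}

For channels, Lemma \ref{half} gives the conjecture up to a factor of two in the rank, with no restriction on $d$.

\begin{corollary}\label{twice}
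If $n$ is a power of $2$, then every channel from $M_d$ to $M_n$ is the average of $n$ channels of Kraus rank at most $2d-1$.
\end{corollary}

\begin{proof}
Let $A$ be the block matrix of the channel and $\Psi(A)=\sum_iA_{ii}$, so that $m=d^2\le\nu(d+1)-2$. After $\log_2n$ rounds of Lemma \ref{half}, the summands have rank at most $d+\lfloor(nd-d)/n\rfloor\le2d-1$. Multiplied by $n$, they are the block matrices of channels.
\end{proof}

\section{Large Rank}\label{two}

We now come to the main result. For $d=1$ its conclusion holds for all $n$, by Fillmore's theorem that a matrix of trace zero is unitarily equivalent (orthogonally equivalent, in the real case) to one with zero diagonal \cite{Fil}. See \cite{DF} for related results on several matrices. We therefore take $d\ge2$.

\begin{theorem}\label{main}
Let $d\ge2$, and let $\Psi$ be a linear map from the self-adjoint operators on a real or complex Hilbert space into $\R^m$, where $m\le\nu(d+1)-2$. If
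$$n\ge200(m+1)^3d^2,$$
then every positive operator of rank at most $nd$ has a rank-$d$ equipartition of length $n$.
\end{theorem}

By Example \ref{sharp}, the conclusion fails for $m=\nu(d+1)-1$ and every $n\ge2$. Some lower bound on $n$ is needed as well.

\begin{example}\label{arrow}
Let $n\ge2$, let $B=I$ on $\mathbb C^{nd}$, and let $\Psi(X)=Xu$ for a fixed unit vector $u$. Since $\langle Xu,u\rangle$ is real, $\Psi$ has $2nd-1$ real components. In a rank-$d$ equipartition of length $n$ the ranks add up to the dimension, so each $B_j$ is a projection. This contradicts $B_ju=\frac1nu$. Thus for $m=d^2$ the theorem fails when $2\le n\le d/2$. This is not a counterexample to the Audenaert--Ruskai conjecture, but it shows that a proof for small $n$ must use more about $\sum_iA_{ii}$ than the number of its components.
\end{example}

The proof of Theorem \ref{main} is divided into several steps. In all of them $d\ge2$, $m\le\nu(d+1)-2$, and $M=m+1$. We write
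$$\Psi(X)=(\tr H_1X,\dots,\tr H_mX)$$
with $H_1,\dots,H_m$ self-adjoint. A subspace $W$ is \emph{balanced} if its dimension is a multiple of $d$ and $\Psi(P_W)=0$. A \emph{tile} is a balanced subspace of dimension $d$, and a subspace \emph{can be tiled} if it is an orthogonal sum of tiles. The orthogonal complement of one balanced subspace in another is balanced.

For $\mu\in\R^m$ put $\Psi_\mu(X)=\Psi(X)-(\tr X)\mu$. For a subspace $Z$ put
$$F_\mu(Z)=\{y\in Z:(H_i-\mu_iI)y\perp Z\text{ for all }i\},\qquad \delta_\mu(Z)=\dim Z-\dim F_\mu(Z).$$
We call $\delta_\mu(Z)$ the \emph{defect} of $Z$. Let $G=Z\ominus F_\mu(Z)$. The compressions of $H_i-\mu_iI$ to $Z$ are supported on $G$, so for every subspace $T\subset Z$,
\begin{equation}\label{value}
\Psi(P_T)=\Psi_\mu(P_GP_TP_G)+(\dim T)\mu.
\end{equation}
In particular, $\Psi_\mu(P_G)=-(\dim Z)\mu$ when $Z$ is balanced. We also have
\begin{equation}\label{defect}
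\delta_\mu(T)\le\delta_\mu(Z)\ \text{ if }T\subset Z,\qquad
\delta_\mu(Z\oplus C)\le\delta_\mu(Z)+M\dim C\ \text{ if }C\perp Z.
\end{equation}
The first inequality holds because $F_\mu(Z)\cap T\subset F_\mu(T)$. The second holds because every vector of $F_\mu(Z)$ orthogonal to $H_1C,\dots,H_mC$ lies in $F_\mu(Z\oplus C)$.

The first step combines Theorem \ref{small} with a Naimark dilation.

\begin{proposition}\label{tile}
If $Z$ is balanced, $\dim Z=kd$, and $\delta_\mu(Z)\le k/2$ for some $\mu$, then $Z$ can be tiled.
\end{proposition}

\begin{proof}
Let $G=Z\ominus F_\mu(Z)$. If $G=0$, then $\mu=0$ and every $d$-dimensional subspace of $Z$ is a tile. Otherwise Theorem \ref{small}, applied to $\Psi_\mu$, gives $P_G=X_1+\cdots+X_k$ with $X_j\ge0$, $\rank X_j\le d$ and $\Psi_\mu(X_j)=-d\mu$. Write $X_j=V_j^*V_j$, where $V_j$ maps $G$ into a $d$-dimensional space $E_j$. The map $y\mapsto(V_jy)_j$ is an isometry of $G$ into $E_1\oplus\cdots\oplus E_k$. It extends to a unitary $U$ from $Z$ onto this space, since the dimensions agree. The subspaces $T_j=U^*E_j$ are mutually orthogonal, span $Z$, and satisfy $P_GP_{T_j}P_G=X_j$. By (\ref{value}), they are tiles.
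\end{proof}

We will also need to dilate a single operator.

\begin{lemma}\label{dilate}
Let $F$ be a subspace of $F_\mu(Z)$, and let $0\le X\le I$ have its range in $Z\ominus F$. If $t$ is an integer with $\rank X\le t\le\dim F$, then there is a subspace $T\subset Z$ of dimension $t$ with $\Psi(P_T)=\Psi_\mu(X)+t\mu$.
\end{lemma}

\begin{proof}
Write $X=\sum_{j=1}^px_j(e_j\otimes e_j)$, where $e_1,\dots,e_p$ is an orthonormal basis of $\ran X$, and choose orthonormal $f_1,\dots,f_t\in F$. Put $g_j=\sqrt{x_j}\,e_j+\sqrt{1-x_j}\,f_j$ for $j\le p$, and $g_j=f_j$ for $p<j\le t$. These vectors are orthonormal. Since $(H_i-\mu_iI)f_j\perp Z$, the vector $\Psi_\mu(g_j\otimes g_j)$ equals $x_j\Psi_\mu(e_j\otimes e_j)$ for $j\le p$ and is zero otherwise. Let $T$ be their span.
\end{proof}

The second step is to find balanced subspaces of small defect. Say that $y$ is \emph{decoupled} from a subspace $R$ if it is orthogonal to $R,H_1R,\dots,H_mR$. Such vectors form a subspace of codimension at most $M\dim R$. Choosing decoupled vectors one after another is a device from quantum error correction \cite{KLV}, \cite{LP}. For a nonzero subspace $G$, define the compact convex set
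$$\mathcal W(G)=\{\Psi(\rho):\rho\ge0,\ \tr\rho=1,\ \ran\rho\subset G\}.$$
The following descent argument is modeled on B\'ar\'any's proof of the colorful Carath\'eodory theorem \cite{Bara}.

\begin{lemma}\label{vector}
Suppose $\dim G>M$ and $\mu\in\mathcal W(G')$ for every subspace $G'$ of codimension at most $M$ in $G$. Then $\Psi(y\otimes y)=\mu$ for some unit vector $y\in G$.
\end{lemma}

\begin{proof}
Choose a unit vector $y\in G$ for which $a=\Psi(y\otimes y)-\mu$ has least Euclidean norm. Let $G'$ consist of the vectors of $G$ decoupled from the span of $y$. Since $\mu\in\mathcal W(G')$, there is a unit vector $y'\in G'$ for which $a'=\Psi(y'\otimes y')-\mu$ satisfies $\langle a',a\rangle\le0$. For $0\le t\le1$, the unit vector $y_t=\sqrt{1-t}\,y+\sqrt t\,y'$ has
$$\Psi(y_t\otimes y_t)-\mu=(1-t)a+ta'.$$
The derivative of $\|(1-t)a+ta'\|^2$ at $t=0$ is at most $-2\|a\|^2$. By minimality, $a=0$.
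\end{proof}

\begin{proposition}\label{block}
Let $k$ and $z$ be positive integers with $z+d-1\le kd$, and let $W$ be a balanced subspace with
$$\dim W\ge 2M^2k^2d^2/z.$$
Then $W$ contains a balanced subspace $Z$ of dimension $kd$ such that $\delta_\mu(Z)\le z+d-1$ for some $\mu$. In particular, every balanced subspace of dimension at least $2M^2d^2$ contains a tile.
\end{proposition}

\begin{proof}
Put $N=\dim W$, $s=2Mkd$ and $S=Ms$. Then $z<kd$ and $zN\ge kdS$, so $N>S>kd$. Consider the family of compact convex subsets of $\R^m$ consisting of
$$\mathcal C=\Big\{-\frac{\Psi(X)}{kd-z}:0\le X\le P_W,\ \tr X=z\Big\}$$
and all the sets $\mathcal W(G)$, where $G$ has codimension at most $s$ in $W$. We show that the family has a common point. As in the proof of the centerpoint theorem, we use Helly's theorem, by which it suffices to treat $m+1=M$ members at a time.

Given $G_1,\dots,G_M$ of codimension at most $s$ in $W$, choose a subspace $G$ of their intersection with $\dim G=N-S$. The point $\lambda=\Psi(P_G)/(N-S)$ lies in every $\mathcal W(G_j)$. Let
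$$X_0=\frac{kd}{N}P_W-\frac{kd-z}{N-S}P_G.$$
The inequality $zN\ge kdS$ says that the second coefficient is at most the first, so $0\le X_0\le P_W$. Also $\tr X_0=z$, and $\Psi(X_0)=-(kd-z)\lambda$ because $W$ is balanced. Thus $\lambda\in\mathcal C$ as well.

Let $\mu$ be a common point of the whole family. Since $\mu\in\mathcal C$, Remark \ref{reduce} provides $0\le X\le P_W$ with
$$\tr X=z,\qquad \Psi(X)=-(kd-z)\mu,\qquad \rank X\le z+d-1\le kd.$$
Hence $\Psi_\mu(X)=-kd\mu$. Let $R=\ran X$.

We choose unit vectors $f_1,\dots,f_{kd}\in W$ in turn, so that $\Psi(f_j\otimes f_j)=\mu$ and $f_j$ is decoupled from the span of $R$ and $f_1,\dots,f_{j-1}$. The decoupled vectors form a subspace of codimension at most $M(2kd-1)=s-M$ in $W$, so Lemma \ref{vector} supplies $f_j$ at each stage. The span $F$ of these vectors is contained in $F_\mu(R\oplus F)$. By Lemma \ref{dilate}, there is a subspace $Z\subset R\oplus F$ of dimension $kd$ with
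$$\Psi(P_Z)=\Psi_\mu(X)+kd\mu=0.$$
By (\ref{defect}), $\delta_\mu(Z)\le\delta_\mu(R\oplus F)\le\dim R\le z+d-1$. The last assertion is the case $k=z=1$.
\end{proof}

Proposition \ref{block} lets us remove tiles until a balanced subspace of bounded dimension is left. The third step shows that a block of small defect can take over $d$ dimensions from that remainder.

\begin{proposition}\label{absorb}
Let $k=20Md$, and let $Z$ be a balanced subspace of dimension $kd$ with $\delta_\mu(Z)\le6Md$. Let $C$ be a balanced subspace orthogonal to $Z$.
\begin{enumerate}
\item[(i)] If $\dim C\le2d$, then $Z\oplus C$ can be tiled.
\item[(ii)] If $\dim C\ge3d$, then $Z\oplus C$ contains a subspace of dimension $(k+1)d$ which can be tiled.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), the defect of $Z\oplus C$ is at most $8Md\le k/2$ by (\ref{defect}), and Proposition \ref{tile} applies.

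For (ii), apply Remark \ref{reduce} to $(3d/\dim C)P_C$. We obtain $0\le Y\le P_C$ with $\Psi(Y)=0$ and $\tr Y=3d$, having at most $d$ eigenvalues in $(0,1)$. Let $C_0=\ran Y$ and $c=\dim C_0$. Then $3d\le c\le4d$, and the residual $P_{C_0}-Y$ has rank at most $d$.

Let $G=Z\ominus F_\mu(Z)$. The operator $\frac2kP_G$ has trace at most $1$, and $\Psi_\mu(\frac2kP_G)=-2d\mu$. By Remark \ref{reduce} again, there is $0\le\sigma\le P_G$ of rank at most $d$ with $\Psi_\mu(\sigma)=-2d\mu$. Put
$$X=(P_{C_0}-Y)+\sigma.$$
The two terms have orthogonal ranges, so $0\le X\le I$ and $\rank X\le2d\le c-d$. Moreover,
$$\Psi_\mu(X)=\big(\Psi(P_{C_0})-c\mu\big)+3d\mu-2d\mu=\Psi(P_{C_0})-(c-d)\mu.$$

Let $F$ consist of the vectors of $F_\mu(Z)$ which are decoupled from $C_0$. Then $F\subset F_\mu(Z\oplus C_0)$, the range of $X$ is orthogonal to $F$, and
$$\dim F\ge kd-6Md-4Md\ge3d\ge c-d.$$
Lemma \ref{dilate} gives a subspace $T\subset Z\oplus C_0$ of dimension $c-d$ with $\Psi(P_T)=\Psi(P_{C_0})$. Its complement
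$$Z'=(Z\oplus C_0)\ominus T$$
has dimension $(k+1)d$ and is balanced. By (\ref{defect}), $\delta_\mu(Z')\le6Md+4Md=k/2$. Proposition \ref{tile} shows that $Z'$ can be tiled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write the given operator as $B=VV^*$, where $V$ is defined on a space $\hs$ of dimension $nd$. On $\hs$, consider the linear map
$$X\longmapsto\Psi(VXV^*)-\frac{\tr X}{nd}\Psi(B).$$
For this map $\hs$ is balanced. If $\hs$ is the orthogonal sum of tiles $T_1,\dots,T_n$, then the operators $B_j=VP_{T_j}V^*$ satisfy (\ref{equi}). So it is enough to tile a balanced space $\hs$ of dimension at least $200M^3d^3$.

Put $k=20Md$, $z=5Md$ and $L=2M^2d$. Then
$$2M^2k^2d^2/z=160M^3d^3,\qquad Lkd=40M^3d^3,\qquad z+d-1\le6Md.$$
We can therefore apply Proposition \ref{block} $L$ times, each time in the orthogonal complement of the subspaces already chosen. This gives mutually orthogonal balanced subspaces $Z_1,\dots,Z_L$ of dimension $kd$. Each has defect at most $6Md$ with respect to its own vector $\mu$.

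From the orthogonal complement of $Z_1\oplus\cdots\oplus Z_L$, remove tiles one at a time by the last assertion of Proposition \ref{block}. We are left with a balanced subspace $C$ of dimension less than $2M^2d^2=Ld$.

As long as $\dim C\ge3d$, take an unused block $Z_j$ and apply Proposition \ref{absorb}(ii). Tile the resulting subspace, and replace $C$ by the complement of that subspace in $Z_j\oplus C$. The new $C$ is balanced, is orthogonal to all the tiles found so far and to the unused blocks, and has dimension smaller by $d$. After fewer than $L$ steps, $\dim C\le2d$. Take one more block and tile its sum with $C$ by Proposition \ref{absorb}(i). The blocks still unused can be tiled by Proposition \ref{tile}. Together these tiles fill $\hs$.
\end{proof}

\begin{remark}\label{monotone}
Fix $m$ and $d$. If the conclusion of Theorem \ref{main} holds for one length $k\ge2$, then it holds for all $n\ge k$. Indeed, among the decompositions of $B$ into $n$ positive operators of rank at most $d$, choose one which minimizes $\sum_j\|\Psi(B_j)\|^2$. If two of the values $\Psi(B_j)$ differed, we could take $k$ terms including these two and equipartition their sum, which would lower the minimum. The same argument, applied to the case $n=d=3$, $m=8$ of (\ref{kw}) and to the traceless part of $\sum_iA_{ii}$, extends the weak form proved in \cite{KW} from $d=n=3$ to $d=3$ and all $n\ge3$.
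\end{remark}

We finish by stating Theorem \ref{main} for block matrices and for channels.

\begin{corollary}\label{channel}
Let $d\ge2$ and $k\ge400d^8$.
\begin{enumerate}
\item[(i)] Let $A=[A_{ij}]$ be a real or complex positive block matrix with $d\times d$ blocks and rank at most $kd$. Then $A$ is the average of $k$ positive matrices of rank at most $d$, each with the same sum of diagonal blocks as $A$.
\item[(ii)] Every channel on $M_d$ of Kraus rank at most $kd$ is the average of $k$ channels of Kraus rank at most $d$.
\end{enumerate}
In particular, the strong form of the Audenaert--Ruskai conjecture holds for all channels from $M_d$ to $M_n$ with $n\ge400d^8$.
\end{corollary}

\begin{proof}
The map $\Psi(A)=\sum_iA_{ii}$ has $m=\nu(d)\le\nu(d+1)-2$ real components. For $d\ge2$,
$$200(m+1)^3d^2\le200(d^2+1)^3d^2\le400d^8.$$
Theorem \ref{main} gives a rank-$d$ equipartition $A=B_1+\cdots+B_k$, and the matrices $kB_j$ prove (i). If $A$ is the block matrix of a channel, then so is each $kB_j$, which proves (ii). A channel from $M_d$ to $M_n$ has Kraus rank at most $nd$, so the last assertion is the case $k=n$.
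\end{proof}

\begin{thebibliography}{99}

\bibitem{Bara} I. B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. 40 (1982), 141--152.

\bibitem{Bar} A. Barvinok, \emph{Problems of distance geometry and convex properties of quadratic maps}, Discrete Comput. Geom. 13 (1995), 189--202.

\bibitem{Choi} M.-D. Choi, \emph{Completely positive linear maps on complex matrices}, Linear Algebra Appl. 10 (1975), 285--290.

\bibitem{DF} T. Damm and H. Fa{\ss}bender, \emph{Simultaneous hollowisation, joint numerical range, and stabilization by noise}, arXiv:1910.08813.

\bibitem{Dob} M. G. Dobbins, \emph{A point in a $nd$-polytope is the barycenter of $n$ points in its $d$-faces}, Invent. Math. 199 (2015), 287--292.

\bibitem{Fil} P. A. Fillmore, \emph{On similarity and the diagonal of a matrix}, Amer. Math. Monthly 76 (1969), 167--169.

\bibitem{Horn} A. Horn, \emph{Doubly stochastic matrices and the diagonal of a rotation matrix}, Amer. J. Math. 76 (1954), 620--630.

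\bibitem{KLV} E. Knill, R. Laflamme, and L. Viola, \emph{Theory of quantum error correction for general noise}, Phys. Rev. Lett. 84 (2000), 2525--2528.

\bibitem{KL} K. A. Kornelson and D. R. Larson, \emph{Rank-one decomposition of operators and construction of frames}, in Wavelets, Frames and Operator Theory, Contemp. Math. 345, Amer. Math. Soc., 2004, 203--214.

\bibitem{KW} N. Kumar and M. M. Wolf, \emph{The Ruskai--Audenaert conjecture \& equipartitions of positive operators}, arXiv:2607.23066.

\bibitem{LR} D. G. Larman and C. A. Rogers, \emph{Paths in the one-skeleton of a convex body}, Mathematika 17 (1970), 293--314.

\bibitem{LP} C.-K. Li and Y.-T. Poon, \emph{Generalized numerical ranges and quantum error correction}, J. Operator Theory 66 (2011), 335--351.

\bibitem{Pat} G. Pataki, \emph{On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res. 23 (1998), 339--358.

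\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. 15 (2006), 229--251.

\bibitem{Rus} M. B. Ruskai, \emph{Open problems in quantum information theory}, arXiv:0708.1902.

\bibitem{RSW} M. B. Ruskai, S. Szarek, and E. Werner, \emph{An analysis of completely-positive trace-preserving maps on $M_2$}, Linear Algebra Appl. 347 (2002), 159--187.

\end{thebibliography}

\end{document}
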